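\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate,hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{\mathbf{Ass}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ul}{\underline}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Ko}[Le]{Corollary}
\newtheorem{Theo}[Le]{Theorem}
\newtheorem{Prop}[Le]{Proposition}
\newtheorem*{TheoB}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Le]{Definition}
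\newtheorem{Bem}[Le]{Remark}
\newtheorem{Bsp}[Le]{Example}
\newtheorem{Sit}[Le]{Situation}
\newtheorem*{DefB}{Definition}
\newtheorem*{BspB}{Example}

\title{Test Modules along Arbitrary Morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the morphisms $f\colon X\to Y$ of $F$-finite schemes whose twisted inverse image commutes with the test module functor $\tau$ of Blickle and St\"abler. Commutation was known for smooth and, more recently, for regular morphisms. We prove that for a Cohen--Macaulay morphism it holds if and only if the fibers are geometrically $F$-rational. This is one case of a necessary and sufficient criterion which applies to each cohomology functor of $f^!$ and to arbitrary Cartier algebras, and which requires $f$ neither to be flat nor to be of finite type.
\end{abstract}

\maketitle

\section*{Introduction}

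The behavior of test ideals and $F$-singularities under base change has been studied since the early days of tight closure. Hochster and Huneke \cite{HH94} and V\'elez \cite{Vel95} treated smooth maps. Enescu \cite{Ene00}, Hashimoto \cite{Has01} and Aberbach--Enescu \cite{AE03} proved, under various technical hypotheses, that $F$-rationality ascends along flat maps with geometrically $F$-rational fibers. Blickle's test modules \cite{Bli13} place test ideals and $F$-rationality in a common framework, and Blickle and St\"abler \cite{BS19} turned the construction into a functor $\tau$ on the modules over any Cartier algebra. Their main result on inverse images is an isomorphism $f^!\circ\tau\cong\tau\circ f^!$ for smooth $f\colon X\to Y$, proved for $Y$ essentially of finite type over an $F$-finite field \cite[Corollary 6.10]{BS19}. For finite dominant $f$ they obtain an inclusion $\tau\circ f^!\subseteq f^!\circ\tau$ \cite[Proposition 6.13]{BS19}, which can be strict \cite{Sta17}.

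The strongest later results that we know are due to Carvajal-Rojas and St\"abler. They extended the isomorphism to pristine morphisms \cite{CS25} and then to all regular $F$-finite morphisms \cite[Theorem B]{CS26a}. In \cite{CS26b} they allow singular fibers, but consider the single module $\omega_Y$ on a reduced Cohen--Macaulay base. They show that $\tau(\omega_X)=\omega_f\otimes f^*\tau(\omega_Y)$ if $f$ is of finite type and Cohen--Macaulay (that is, flat with Cohen--Macaulay fibers), the fibers through closed points are geometrically $F$-injective, and the generic fibers are $F$-rational.

In this article we find the exact class of morphisms for which the isomorphism holds. Two degenerations show where the boundary lies.

\begin{BspB}
Let $Y=\Spec\mathbb{F}_p[t]$ with $p$ odd, and let $M=\mathbb{F}_p$ be supported at the origin, with the identity as Cartier operator. Then $\tau(M)=M$. Along the family $xy=t$ the twisted inverse image of $M$ is the canonical module of the node, which is strictly larger than its test module. So the isomorphism fails for $M$, although it holds for $\omega_Y$. The family $xy+z^2=t$ is not smooth either, but its special fiber is $F$-rational. We will see that along this family the isomorphism holds for every module over every Cartier algebra.
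\end{BspB}

In general $f^!M$ is a complex, and each $\cH^if^!$ is a functor on Cartier modules. If $f$ is not of finite type, we define $f^!$ by writing $f$ as a closed immersion followed by a regular morphism. Locally this is always possible, and our results hold for every such factorization; see Section~\ref{SecInverse}.

\begin{DefB}
The functor $T=\cH^if^!$ \emph{commutes with $\tau$} if, for every Cartier algebra $\cC$ on $Y$ and every $\cC$-module $M$ that has a test module, the map $T(\tau(M))\to T(M)$ is injective and its image is the test module of $T(M)$.
\end{DefB}

For a field $k$ let $\omega_k$ be a one-dimensional vector space with a non-zero Cartier operator. For $x\in X$ and $y=f(x)$ put
\[
d(x)=\log_p[k(x):k(x)^p]-\log_p[k(y):k(y)^p],\qquad n=\max_{x\in X}d(x).
\]
If $f$ is of finite type, then $d(x)$ is the transcendence degree of $k(x)/k(y)$ and $n$ is the maximal dimension of a fiber. Our main results are the following.

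\begin{TheoB}
Let $f\colon X\to Y$ be a morphism of noetherian $F$-finite schemes.
\begin{enumerate}
\item (Theorem \ref{Main}) The functor $\cH^if^!$ commutes with $\tau$ if and only if it is left exact, is exact on $\cO_{Y_\red}$-modules, and sends $\omega_{k(y)^{1/p}}$ to an $F$-regular module for every $y\in Y$.
\item (Corollary \ref{CM}) If $f$ is Cohen--Macaulay, then $\omega_f\otimes f^*$ commutes with $\tau$ if and only if the fibers of $f$ are geometrically $F$-rational.
\item (Theorem \ref{Lowest}) For the lowest cohomology functor $T=\cH^{-n}f^!$ one has $\tau\circ T\subseteq T\circ\tau$ with no condition on $f$. This functor commutes with $\tau$ if and only if the canonical modules of the fibers are geometrically $F$-regular and $X\times_YY_\red\to Y_\red$ is flat at the points with $d(x)=n$.
\item (Theorem \ref{AllDegrees}) All the functors $\cH^if^!$ commute with $\tau$ if and only if $f$ is flat, the sheaves $\cH^if^!\cO_Y$ are flat over $Y$, and the cohomology sheaves of the dualizing complexes of the fibers are geometrically $F$-regular.
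\end{enumerate}
\end{TheoB}

The method also gives information when some fibers are not $F$-rational. Let $\Sigma(M)$ be the set of $y\in Y$ for which $\tau(M)_y$ has a non-zero Cartier quotient of finite length. It consists of associated points of $M$ and contains the minimal ones.

\begin{TheoB}
Let $f\colon X\to Y$ be a Cohen--Macaulay morphism of noetherian $F$-finite schemes, and let $M$ be a Cartier module on $Y$ that has a test module.
\begin{enumerate}
\item (Corollary \ref{CM}) Assume that the fibers are geometrically $F$-injective. Then $\tau(\omega_f\otimes f^*M)=\omega_f\otimes f^*\tau(M)$ if and only if the fibers over $\Sigma(M)$ are $F$-rational.
\item (Proposition \ref{Uniform}) Assume that $X$ and $Y$ are affine and that $D(c)\to Y$ has geometrically $F$-rational fibers. Then a power of $c$, independent of $M$ and of the Cartier algebra, multiplies $\omega_f\otimes f^*\tau(M)$ into $\tau(\omega_f\otimes f^*M)$.
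\end{enumerate}
\end{TheoB}

For $M=\omega_Y$ one direction of (1) is the theorem of \cite{CS26b}. We take from that paper the use of a surjective relative Cartier operator; relative operators of this kind were studied systematically in \cite{PSZ18}. The proofs in \cite{BS19} and \cite{CS26b} rely on test elements common to $X$ and $Y$. We use a criterion for $F$-regularity on stalks (Section~\ref{SecLocal}), which reduces the ascent of $F$-regularity to the case where the base is a field. There an arbitrary Cartier algebra is controlled by the fact that every operator of large degree has a factor which is a direct sum of copies of a high power of the operator of $\omega_k$ (Section~\ref{SecAscent}). For the converse we detect exactness by means of $F$-regular modules on curves that have nilpotent torsion (Section~\ref{SecExact}). The theorems are assembled in Section~\ref{SecMain}.

Our criteria concern Cartier modules, as does the theorem of Blickle and St\"abler. For commutation up to nilpotence they are sufficient but not necessary. We do not obtain a characterization there, and Example~\ref{Crystals} shows that none in terms of the fibers alone is possible, even for flat morphisms.

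\subsection*{Conventions}
Unless stated otherwise, rings and schemes are noetherian, of characteristic $p>0$ and $F$-finite. They are then excellent \cite{Kun76}. Cartier modules are coherent, and $X$ is non-empty. A property holds \emph{geometrically} over a field $k$ if it holds after every finite extension of $k$. Numbered references to \cite{BS19} follow the arXiv version.

\section{Definitions and a local criterion for $F$-regularity}
\label{SecLocal}

In this section we fix notation and replace the minimality condition in the definition of $\tau$ by an equation in each stalk.

A \emph{Cartier algebra} over $R$ is a graded ring $\cC=\bigoplus_{e\geq0}\cC_e$ with $\cC_0=R$ and $r\varphi=\varphi r^{p^e}$ for $r\in R$ and $\varphi\in\cC_e$. It need be neither commutative nor noetherian. Such a $\varphi$ acts on a $\cC$-module $M$ as an $R$-linear map $F^e_*M\to M$. For a homomorphism $R\to A$ there is a Cartier algebra $\cC\otimes_RA$ over $A$ \cite[Proposition 5.3]{BS19}. We denote it by $\cC$ again, since an $A$-submodule is stable under one of the two algebras exactly when it is stable under the other. The same notions are used on schemes. A \emph{$\kappa$-module} is a module over the Cartier algebra freely generated by one element $\kappa$ of degree one.

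Put $\cC_+=\bigoplus_{e\geq1}\cC_e$. The chain $\cC_+^hM$ becomes stationary \cite[Proposition 2.13]{Bli13}. Its stable value $\ul M$ commutes with localization, and $M$ is \emph{$F$-pure} if $\ul M=M$. The annihilator of an $F$-pure module is radical, because $r^pM=0$ implies $r\,\cC_+M=0$. In particular, an $F$-pure module is an $R_\red$-module, and an $F$-pure module of finite length over a local ring is killed by the maximal ideal. We write $H^0_y(M)$ for the $\fm_y$-power torsion of the stalk $M_y$, and $\Ass M$ for the finite set of points $y$ with $\ul{H^0_y(M)}\neq0$.

\begin{Def}[{cf.\ \cite[Definitions 1.10 and 1.13]{BS19}}]
A $\cC$-submodule $N\subseteq M$ is \emph{admissible} if $\ul{H^0_y(M)}\subseteq N_y$ for all $y$. The \emph{test module} $\tau(M)$ is the smallest admissible submodule, if there is one. The module $M$ is \emph{$F$-regular} if it has no proper admissible submodule.
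\end{Def}

Since $\ul M$ is admissible, $F$-regular modules are $F$-pure. Admissibility is transitive and stable under finite intersections. Hence \emph{a submodule is the test module if and only if it is admissible and $F$-regular}. Every $\kappa$-module has a test module. Indeed, it has finite length up to nilpotence by the main theorem of \cite{BB11}, so it has a minimal $F$-pure admissible submodule, and this submodule is $F$-regular. No other existence result will be used.

\begin{Le}
\label{Criterion}
An $F$-pure module $M$ on a scheme $Y$ is $F$-regular if and only if
\begin{equation}\label{EqCrit}
M_y=\cC\,\fm_yM_y+H^0_y(M)\qquad\text{for all }y\in Y.
\end{equation}
In this case one also has $M_y=\cC\,\fm_yM_y+\ul{H^0_y(M)}$.
\end{Le}

\begin{proof}
The last equation follows from \eqref{EqCrit} by applying $\cC_+^h$ for large $h$. Assume \eqref{EqCrit}, and suppose that $N\subsetneq M$ is admissible. At a generic point $y$ of the support of $M/N$ the module $(M/N)_y$ is $F$-pure of finite length. Thus $N_y$ contains $\cC\,\fm_yM_y$. It also contains $\ul{H^0_y(M)}$, so $N_y=M_y$, a contradiction.

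Conversely, suppose that $Q=M_y/(\cC\,\fm_yM_y+H^0_y(M))$ is non-zero. Let $N$ be the kernel of $M\to j_*Q$, where $j\colon\Spec k(y)\to Y$ is the inclusion. The only associated point of the coherent sheaf $M/N$ is $y$. Therefore $H^0_z(M)\subseteq N_z$ for $z\neq y$, and for $z=y$ this holds by construction. So $N$ is a proper admissible submodule.
\end{proof}

We recover some formal properties from \cite[Sections 1 and 8]{BS19}.

\begin{Ko}
\label{Formal}
\begin{enumerate}[(a)]
\item $F$-regularity can be checked on stalks and passes to quotients and localizations. If $\tau(M)$ exists, it commutes with localization.
\item If $R\to R'$ is finite, a $\kappa$-module over $R'$ is $F$-regular if and only if it is $F$-regular over $R$.
\end{enumerate}
\end{Ko}

\begin{proof}
Part (a) follows from Lemma \ref{Criterion}. In (b) we may assume that $M$ is $F$-pure. Let $\fq\subseteq R'$ lie over $\fp$. Since $\fp R'_\fq$ is primary to the maximal ideal, the $\fp$-power torsion and the $\fq$-power torsion of $M_\fq$ agree. Also $\cC\,\fp M_\fq=\cC\,\fq M_\fq$, because $M_\fq/\cC\,\fp M_\fq$ is $F$-pure of finite length. Hence \eqref{EqCrit} holds at $\fp$ if and only if it holds at all such $\fq$.
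\end{proof}

\begin{Def}
If $\tau(M)$ exists, we put $\Sigma(M)=\{y\mid\cC\,\fm_y\tau(M)_y\neq\tau(M)_y\}$.
\end{Def}

This is the set described in the introduction. Lemma \ref{Criterion} gives $\Sigma(M)\subseteq\Ass\tau(M)=\Ass M$. The minimal elements of $\Ass M$ are the generic points of the support of $\tau(M)$, and these belong to $\Sigma(M)$.

The next lemma allows us to construct examples over local rings.

\begin{Le}
\label{Extend}
Every $\kappa$-module $M$ over $\cO_{Y,y}$ is the stalk of a $\kappa$-module on $Y$.
\end{Le}

\begin{proof}
Let $j\colon\Spec\cO_{Y,y}\to Y$ be the natural map and choose a coherent subsheaf $L\subseteq j_*M$ with $L_y=M$. The annihilator $\mathcal{I}$ of $(L+\kappa L)/L$ is the unit ideal at $y$, so $j_*M$ has no $\mathcal{I}$-torsion. Therefore $L'=(L:_{j_*M}\mathcal{I}^2)$ embeds into $\mathcal{H}om(\mathcal{I}^2,L)$ and is coherent. It has stalk $M$ at $y$. It is stable under $\kappa$, since
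$\mathcal{I}^2\kappa(L')=\mathcal{I}\kappa(\mathcal{I}^{[p]}L')\subseteq\mathcal{I}\kappa(L)\subseteq L$.
\end{proof}

Finally, let $k$ be a field. The space $\Hom_k(F^e_*k,k)$ is one-dimensional over $F^e_*k$. Hence the adjoint $\omega_k\to\Hom_k(F^e_*k,\omega_k)$ of $\kappa^e$ is bijective, and every linear map $F^e_*\omega_k\to\omega_k$ has the form $\kappa^e\lambda$ with $\lambda\in k$. We identify $\omega_{k^{1/p}}$ with $F_*\omega_k$, endowed with the operator $F_*\kappa$.

\section{Twisted inverse images of Cartier modules}
\label{SecInverse}

This section describes the functors $\cH^if^!$, isolates the properties that we need, and computes their values on fields.

A \emph{presentation} of $f\colon X\to Y$ is a factorization $f=g\circ h$, with $h$ a closed immersion and $g$ a regular morphism. We recall from \cite[Sections 2 and 3]{CS26a} that $\Omega_g$ is locally free of finite rank $N$, and that $g$ is locally given by a map $R\to A$ with a \emph{$p$-basis} $x_1,\dots,x_N$. This means that the monomials $x^\alpha$ with $0\leq\alpha_j<p$ form a basis of $F_*A$ over $A'=A\otimes_RF_*R$. The sheaf $\omega_g=\det\Omega_g$ carries a relative Cartier operator, which on such a chart is a generator $\Phi$ of the $F_*A$-module $\Hom_{A'}(F_*A,A')$. We set $f^!=h^!\circ(\omega_g[N]\otimes g^*)$.

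Presentations always exist locally. Factorizations of this kind are due to Fink \cite{Fin25}; we include a deduction from Gabber's theorem.

\begin{Le}
\label{Presentation}
Every homomorphism $R\to S$ factors as $R\to A\to S$, where $A\to S$ is surjective and $R\to A$ is regular with a finite $p$-basis.
\end{Le}

\begin{proof}
By \cite[Remark 13.6]{Gab04} (see also \cite[Section 3.1]{BBST26}), $S$ is a quotient of a regular ring $B$ with a finite $p$-basis $x$ over $\mathbb{F}_p$. Consider the possibly non-noetherian ring $P=R\otimes_{\mathbb{F}_p}B$, and let $J=\ker(P\to S)$. The $P$-module $F_*P=\bigoplus_\alpha(P\otimes_RF_*R)x^\alpha$ is finitely presented. Thus $F_*(P/J^{[p]})=F_*P\otimes_PS$ is finite over $S$, and $P/J^{[p]}$ is noetherian. It follows that $J/J^2$ is finitely generated and that $J^{[p]}$ contains a power of $J$. By the first fact, $A=\varprojlim P/J^s$ is noetherian and $JA$-adically complete with $A/J^sA=P/J^s$. By the second,
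\[
A\otimes_PF_*P=\varprojlim F_*\bigl(P/(J^{[p]})^s\bigr)=F_*A.
\]
So $A$ is $F$-finite and $x$ is a $p$-basis of $A$ over $R$. A map of noetherian rings with flat relative Frobenius is regular \cite{Rad92,And93}.
\end{proof}

On a chart $R\to A\to S=A/I$ of a presentation we have
\[
\cH^if^!M=\Ext_A^{N+i}(S,A\otimes_RM).
\]
The operator $\Phi$ induces a natural map
\[
F_*(A\otimes_RM)=F_*A\otimes_{F_*R}F_*M\longrightarrow A\otimes_RF_*M.
\]
For $A$-modules $L$, the inclusion $F_*(0:_LI)\subseteq(0:_{F_*L}I)$ extends uniquely to a morphism of $\delta$-functors $F_*\Ext^\bullet_A(S,L)\to\Ext^\bullet_A(S,F_*L)$. Combining the two we obtain a natural transformation
\[
\theta\colon F_*\circ\cH^if^!\longrightarrow\cH^if^!\circ F_*.
\]
If $f$ is separated and of finite type, one may instead use the functor $f^!$ of Grothendieck duality and obtain $\theta$ by adjunction from $F^!f^!\cong f^!F^!$. On affine charts this is the above construction, with $A$ a polynomial ring over $R$. \emph{From now on $f$ is either separated and of finite type, or is given with a presentation.} We never need to compare two presentations.

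Dualizing a resolution of $S$ by finite free $A$-modules and shifting, we arrive at the following setting. It does not matter whether $F$-regularity and admissibility are considered over $S$ or over $A$.

\begin{Sit}
\label{Setup}
Let $R\to A$ be a homomorphism, and let $K$ be a complex of finite $A$-modules that are flat over $R$. Put $T^j(M)=H^j(K\otimes_RM)$ and $T=T^0$. We are given a natural transformation $\theta\colon F_*T\to TF_*$ of functors from $R$-modules to $A$-modules.

These data can be localized, and they can be restricted to modules over a quotient of $R$. By \emph{the local case} we mean that $(R,\fm,k)\to(A,\fn)$ is a local homomorphism.
\end{Sit}

Iterating $\theta$ gives $\theta^e\colon F^e_*T\to TF^e_*$. To a linear map $\varphi\colon F^e_*M\to M'$ we attach
\[
\varphi^T=T(\varphi)\circ\theta^e\colon F^e_*T(M)\longrightarrow T(M').
\]
Naturality of $\theta$ yields $(\psi\varphi)^T=\psi^T\varphi^T$. So if $M$ is a $\cC$-module, then $T(M)$ is a module over $\cC\otimes_RA$, with $\varphi\otimes a$ acting as $u\mapsto\varphi^T(au)$. For smooth, finite and regular morphisms these are the structures of \cite[Theorem 5.5]{BS19} and \cite{CS26a}. If $k'$ is a finite extension of $k(\fp)$, we regard $T(\omega_{k'})$ as a $\kappa$-module on the fiber over $\fp$.

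The following is the usual formalism of cohomology and base change, cf.\ \cite[III.12]{Har77}. It does not involve $\theta$, so it applies to each $T^j$ after a shift.

\begin{Le}
\label{Exactness}
In Situation \ref{Setup} put $Z=\coker(K^0\to K^1)$.
\begin{enumerate}[(a)]
\item For an $R$-algebra $R'$ and an $R'$-module $M$ there is an exact sequence
\[
T(R')\otimes_{R'}M\longrightarrow T(M)\longrightarrow\Tor_1^{R'}(Z\otimes_RR',M)\longrightarrow0.
\]
The functor $T$ is right exact on $R'$-modules if and only if $Z\otimes_RR'$ is flat over $R'$.
\item In the local case, $T$ is right exact as soon as $T(R/\fm^s)\to T(k)$ is surjective for all $s\geq1$.
\end{enumerate}
\end{Le}

\begin{proof}
The sequence is obtained by extending $K^0\otimes R'\to K^1\otimes R'$ to a flat resolution of $Z\otimes R'$. If $T$ is right exact on $R'$-modules, the first map is bijective, so $Z\otimes R'$ is flat. If $Z\otimes R'$ is flat, the sequence shows that $T$ preserves surjections. Being half exact, it is then right exact. In (b), part (a) gives $\Tor_1^{R/\fm^s}(Z/\fm^sZ,k)=0$. By the local criterion of flatness \cite[Theorem 22.3]{Mat89}, each $Z/\fm^sZ$ is flat over $R/\fm^s$, and hence $Z$ is flat over $R$.
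\end{proof}

We return to $f$. Let $k'$ be a finite extension of $k(y)$ and put $X_{k'}=X_y\otimes_{k(y)}k'$. On a chart write $\bar A=A\otimes_Rk'$ and $\bar S=S\otimes_Rk'$. The ring $\bar A$ is regular, and $L=A\otimes_R\omega_{k'}$ is free of rank one over it. The operator on $L$ is composed of base changes of $\Phi$ and $\kappa$, so its adjoint $L\to F^!L$ is an isomorphism. Therefore $\omega^\bullet_{X_{k'}}=\RHom_{\bar A}(\bar S,L)[N]$ is a dualizing complex with $\omega^\bullet_{X_{k'}}\cong F^!\omega^\bullet_{X_{k'}}$. The trace of Frobenius makes its cohomology sheaves into $\kappa$-modules; it is computed by the morphism of $\delta$-functors above, applied to $\bar A\to\bar S$. We refer to $\cH^{-n}\omega^\bullet_{X_{k'}}$ as the \emph{canonical module} of $X_{k'}$. It is zero if $d<n$ on all of $X_y$.

\begin{Le}
\label{Fibers}
\begin{enumerate}[(a)]
\item One has $\cH^if^!=0$ for $i<-n$, so $\cH^{-n}f^!$ is left exact. The associated points of the sheaf $\cH^{-n}f^!k(y)$ are the $x\in X_y$ with $d(x)=n$.
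\item If $f$ is flat or $i=-n$, then $\cH^if^!\omega_{k'}\cong\cH^i\omega^\bullet_{X_{k'}}$ as $\kappa$-modules.
\end{enumerate}
\end{Le}

\begin{proof}
We work on a chart and put $c=N-n$.

(a) Take $k'=k=k(y)$ and $x\in X_y$. The Frobenius of the regular local ring $\bar A_x$ has degree $p^{\dim\bar A_x}[k(x):k(x)^p]$. The $p$-basis shows that this degree is also $p^N[k:k^p]$. Hence
\begin{equation}\label{EqDim}
\dim\bar A_x=N-d(x)\geq c.
\end{equation}
By the depth formula for flat local maps \cite[Theorem 23.3]{Mat89}, the module $A_x\otimes_RM$ has depth at least $c$ for every finite $M$ and every $x\in V(I)$. This gives the vanishing.

For the second claim we may assume $c\geq0$. Choose $g_1,\dots,g_c\in I$ forming a regular sequence in $\bar A_x$. The stalk of $\cH^{-n}f^!k$ at $x$ is $\Hom_A(S,\bar A_x/(g))$. It has non-zero socle if and only if the Cohen--Macaulay ring $\bar A_x/(g)$ is artinian, that is, if and only if $d(x)=n$.

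(b) Since $A$ is flat over $R$, every $\bar A$-module $L$ has a change of rings spectral sequence
\begin{equation}\label{EqSS}
E_2^{a,b}=\Ext^a_{\bar A}(\Tor_b^R(S,k'),L)\Longrightarrow\Ext_A^{a+b}(S,L).
\end{equation}
Its edge map $\Ext^\bullet_{\bar A}(\bar S,L)\to\Ext^\bullet_A(S,L)$ is compatible with the Frobenius transformations. Indeed, the two resulting morphisms from the universal $\delta$-functor $F_*\Ext^\bullet_{\bar A}(\bar S,-)$ to $\Ext^\bullet_A(S,F_*-)$ agree in degree zero. Now let $L=A\otimes_R\omega_{k'}$. If $f$ is flat, the edge map is bijective in all degrees. In general the Tor modules are killed by $I$, and $I$ has grade at least $c$ on $L$. So $E_2^{a,b}=0$ for $a<c$, and the edge map is bijective in degree $c$.
\end{proof}

\section{Ascent of $F$-regularity}
\label{SecAscent}

Throughout this section we are in Situation \ref{Setup}. To identify $T(\tau(M))$ with $\tau(T(M))$ we have to show that it is admissible and $F$-regular. The first property only requires left exactness.

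\begin{Prop}
\label{Admissible}
Assume that $T$ is left exact, and let $M$ be a $\cC$-module. Then $\ul{T(M)}\subseteq T(\ul M)$. If $N\subseteq M$ is admissible, then so is $T(N)\subseteq T(M)$.
\end{Prop}

\begin{proof}
For homogeneous $\varphi\in\cC_+^h$ the map $\varphi^T$ factors through $T(\cC_+^hM)$. This proves the first claim. For the second we pass to the local case. The functor $T$ preserves the kernel of the map $M\to M^{\oplus s}$ given by generators of a power of $\fm$. Hence $H^0_\fn(T(M))\subseteq H^0_\fm(T(M))=T(H^0_\fm(M))$. The first claim, applied to $H^0_\fm(M)$, now gives
\begin{equation}\label{EqAdm}
\ul{H^0_\fn(T(M))}\subseteq T\bigl(\ul{H^0_\fm(M)}\bigr),
\end{equation}
and the right-hand side is contained in $T(N)$.
\end{proof}

For an $R$-submodule $L\subseteq M$ we write $\langle L\rangle$ for the image of $T(L)\to T(M)$. For Cohen--Macaulay morphisms of finite type, the use of Nakayama's lemma in the next proof appears in \cite{CS26b}.

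\begin{Le}
\label{Theta}
Assume that $T$ is right exact. Then $\theta$ is surjective if and only if $T(\omega_{k(\fp)^{1/p}})$ is $F$-pure for all $\fp\in\Spec R$. In this case
\[
\cC\langle L\rangle=\langle\cC L\rangle\quad\text{and}\quad\cC_+\langle L\rangle=\langle\cC_+L\rangle
\]
for every $R$-submodule $L$ of a $\cC$-module. In particular, $T$ preserves $F$-purity.
\end{Le}

\begin{proof}
Let $k=k(\fp)$. By naturality, the operator on $T(F_*\omega_k)$ is the composition
\[
F_*T(F_*\omega_k)\xrightarrow{F_*T(\kappa)}F_*T(\omega_k)\xrightarrow{\ \theta\ }T(F_*\omega_k).
\]
The first map is surjective. So $T(F_*\omega_k)$ is $F$-pure if and only if $\theta_k$ is surjective.

Assume this for all $\fp$, and consider the right exact functor $Q=\coker\theta$. To see that it vanishes we may pass to the local case. Then $Q(R)$ is a finite module over the local ring $A\otimes_RF_*R$, and $Q(R)/(F_*\fm)Q(R)=Q(k)=0$. Thus $Q(R)=0$, and so $Q=0$.

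Finally, if $\theta$ is surjective and $\varphi$ is homogeneous, then $\varphi^T$ maps $T(L)$ onto $T(\varphi L)$. Since $\langle-\rangle$ commutes with sums, the formulas follow.
\end{proof}

We next treat a base field. The following lemma relates arbitrary operators to the operator of $\omega_k$.

\begin{Le}
\label{Factor}
Let $W,W'$ be finite-dimensional $k$-vector spaces and let $\varphi\colon F^e_*W\to W'$ be linear and surjective. Let $m\geq1$ and assume that $e\geq m(\dim W'+1)$. Then $\varphi=\varphi_3\varphi_2\varphi_1$, where for some $a,r\geq0$
\[
\varphi_1\colon F^a_*W\to\omega_k^{\oplus r},\qquad\varphi_2=(\kappa^m)^{\oplus r},\qquad\varphi_3\colon F^{e-a-m}_*\omega_k^{\oplus r}\to W',
\]
and $\varphi_1,\varphi_3$ are linear and surjective.
\end{Le}

\begin{proof}
For $0\leq a\leq e$ consider the subspace
\[
N_a=\{w\in W\mid\varphi(\lambda^{p^a}w)=0\text{ for all }\lambda\in k\}
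\]
of $F^a_*W$, and put $W_a=F^a_*W/N_a$. We have $N_0\subseteq\dots\subseteq N_e=\ker\varphi$, so $W_e\cong W'$. For $a\leq b$ the identity of $W$ induces a linear surjection $\psi_{a,b}\colon F^{b-a}_*W_a\to W_b$. Its adjoint
\[
W_a\longrightarrow\Hom_k(F^{b-a}_*k,W_b),\qquad w\longmapsto\bigl(\lambda\mapsto\lambda^{p^a}w+N_b\bigr),
\]
is injective, since $N_b\subseteq\ker\varphi$. Here $k$ acts on the target through the first argument, and for this structure the target has dimension $\dim W_b$. Therefore $\dim W_a\leq\dim W_b\leq\dim W'$.

Among the $\dim W'+2$ spaces $W_0,W_m,\dots,W_{m(\dim W'+1)}$ there are thus two consecutive ones, $W_a$ and $W_{a+m}$, of the same dimension $r$. The adjoint of $\psi_{a,a+m}$ is then bijective. A choice of isomorphism $W_{a+m}\cong\omega_k^{\oplus r}$ gives $W_a\cong\Hom_k(F^m_*k,\omega_k)^{\oplus r}\cong\omega_k^{\oplus r}$, and under these isomorphisms $\psi_{a,a+m}$ becomes $(\kappa^m)^{\oplus r}$. We take for $\varphi_1$ the projection to $W_a$, and $\varphi_3=\psi_{a+m,e}$.
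\end{proof}

\begin{Prop}
\label{Field}
Assume that $R=k$ is a field and that $\theta$ is surjective. Let $W\neq0$ be an $F$-pure module over any Cartier algebra $\cC$. Then $T(W)$ is $F$-regular if and only if $T(\omega_k)$ is $F$-regular.
\end{Prop}

\begin{proof}
Over a field $T$ is exact, so both modules are $F$-pure by Lemma \ref{Theta}. We compare condition \eqref{EqCrit} for the two modules at a prime $\fn$ of $A$, and we localize there. The transformation $\theta$ preserves $\fn$-power torsion. We may therefore replace $T$ by
\[
T/H^0_\fn T=\Omega\otimes_k-,\qquad\text{where }\Omega=T(k)/H^0_\fn(T(k)),
\]
and $\theta$ remains surjective. Identify $T(\omega_k)$ with $\Omega$ and put $\Omega_e=(\kappa^e)^T(\fn\Omega)$. We must show that $\cC\,\fn T(W)=T(W)$ if and only if $\sum_e\Omega_e=\Omega$.

In a basis of $W$, an element of $\cC_e$ acts by a matrix with entries of the form $\kappa^e\lambda$. Hence $\cC\,\fn T(W)\subseteq(\sum_e\Omega_e)\otimes_kW$. Since $W\neq0$, this gives one implication.

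For the other, note that a surjective linear map $\psi\colon F^a_*U\to U'$ has surjective $\psi^T$, so that
\begin{equation}\label{EqGrow}
\psi^T(\fn T(U))\supseteq\psi^T(\fn^{[p^a]}T(U))=\fn T(U').
\end{equation}
In particular the $\Omega_e$ form an ascending chain. If their sum is $\Omega$, then $\Omega_m=\Omega$ for some $m\geq1$. Let $\varphi\in\cC$ be homogeneous of degree at least $h=m(\dim W+1)$, and factor the surjection of $W$ onto $\varphi(W)$ as in Lemma \ref{Factor}. By \eqref{EqGrow}, the image of $\fn T(W)$ under $\varphi_1^T$ contains $\fn\Omega^{\oplus r}$. The map $\varphi_2^T$ sends this onto $\Omega^{\oplus r}$, and $\varphi_3^T$ is surjective. Thus
\[
\varphi^T(\fn T(W))=T(\varphi W).
\]
As $W=\cC_+^hW$, the spaces $\varphi W$ span $W$. We conclude that $\cC\,\fn T(W)=T(W)$.
\end{proof}

\begin{Ko}
\label{Geometric}
Let $k=k(\fp)$. If $T(\omega_{k^{1/p}})$ is $F$-pure, respectively $F$-regular, then so is $T(\omega_{k'})$ for every finite extension $k'$ of $k$, including $k'=k$.
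\end{Ko}

\begin{proof}
Restrict $T$ to $k$-vector spaces and apply Lemma \ref{Theta} and Proposition \ref{Field}.
\end{proof}

\begin{Theo}
\label{Ascent}
Assume that $T$ is right exact on $R_\red$-modules and that $T(\omega_{k(\fp)^{1/p}})$ is $F$-pure for all $\fp$. Let $M$ be an $F$-regular module over any Cartier algebra $\cC$. Then $T(M)$ is $F$-regular if and only if $T(\omega_{k(\fp)})$ is $F$-regular for all $\fp\in\Sigma(M)$.
\end{Theo}

\begin{proof}
Since $M$ is an $R_\red$-module, we may assume that $R$ is reduced. By Lemma \ref{Theta}, $\theta$ is surjective and $T(M)$ is $F$-pure.

Suppose that $T(M)$ is $F$-regular, and let $\fp\in\Sigma(M)$. Then $W=M_\fp/\cC\,\fp M_\fp$ is a non-zero $F$-pure module over $k(\fp)$. The module $T(W)$ is a quotient of a localization of $T(M)$, hence $F$-regular. By Proposition \ref{Field} so is $T(\omega_{k(\fp)})$.

For the converse we verify \eqref{EqCrit} at a prime $\fn$ of $A$, and pass to the local case. Put
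\[
N=\cC\,\fn T(M)+H^0_\fn(T(M)).
\]
Right exactness gives $\langle\fm M\rangle=\fm T(M)\subseteq N$. By Lemma \ref{Theta} it follows that $\langle\cC\,\fm M\rangle\subseteq N$. If $\fm\notin\Sigma(M)$, this says that $N=T(M)$.

Otherwise $W=\ul{H^0_\fm(M)}$ is a non-zero $F$-pure module over $k$, and $T(W)$ is $F$-regular by Proposition \ref{Field}. So $T(W)=\cC\,\fn T(W)+H^0_\fn(T(W))$, which implies $\langle W\rangle\subseteq N$. By Lemma \ref{Criterion} we have $M=\cC\,\fm M+W$, and again $N=T(M)$.
\end{proof}

\section{Necessity of the exactness conditions}
\label{SecExact}

We now show that the two exactness assumptions of the previous section are forced by commutation with $\tau$, already for $\kappa$-modules. In this section we are in the local case of Situation \ref{Setup}.

By a \emph{curve over $R$} we mean a finite $R$-algebra $V$ which is a normal domain of dimension one. It is semi-local, hence a principal ideal domain. The first lemma is a variant, for maps that need not be of finite type, of the valuative criterion of flatness \cite[11.8.1]{EGA}.

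\begin{Le}
\label{Curves}
Assume that $T(V)\to T(V/tV)$ is surjective for every curve $V$ over $R$ and every prime element $t\in V$. Then $T$ is right exact on $R_\red$-modules.
\end{Le}

\begin{proof}
Let $Z$ be as in Lemma \ref{Exactness}. By that lemma $Z\otimes_RV$ is torsion-free, hence flat, over every curve $V$. It suffices to show that $Z'=Z\otimes_RR'$ is flat over $R'$ for every reduced finite $R$-algebra $R'$. We use induction on $\dim R'$.

By Ferrand's theorem \cite{Fer69}, \cite[II, 1.2.4]{RG71}, flatness of an arbitrary module descends along a finite injective map of noetherian rings. Since $R'$ is excellent, we may thus pass to its normalization and assume that $R'$ is a normal domain. The cases of dimension zero and one are clear, so let $\dim R'\geq2$.

The module $Z'$ is finite over $A\otimes_RR'$, whose maximal ideals lie over maximal ideals of $R'$. By the local criterion it is enough to show that $Z'/\fq^sZ'$ is flat over $R'/\fq^s$ for every maximal ideal $\fq\subseteq R'$ and every $s$. As $R$ is local and universally catenary, $\fq$ has height $\dim R'\geq2$. It therefore contains infinitely many primes $\fp_1,\fp_2,\dots$ of height one. Put $\fa_j=\fp_1\cap\dots\cap\fp_j$.

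The completion $\widehat{R'_\fq}$ is a normal domain, and $\fa_j\widehat{R'_\fq}$ lies in $j$ distinct primes of height one. Hence $\bigcap_j\fa_j\widehat{R'_\fq}=0$. By Chevalley's lemma, $\fa_j\subseteq\fq^s$ for large $j$. By induction $Z'/\fa_jZ'$ is flat over the reduced ring $R'/\fa_j$, and the claim follows by base change.
\end{proof}

\begin{Le}
\label{CurveOperator}
A curve $V$ carries an operator $\kappa\colon F_*V\to V$ such that $(V,\kappa)$ is $F$-regular and such that, for every prime element $t$, the map $\kappa t^{p-1}$ induces a non-zero operator on $V/tV$.
\end{Le}

\begin{proof}
The $F_*V$-module $\Hom_V(F_*V,V)$ is finite and torsion-free of rank one. Let $\kappa$ be a generator. The $V$-module $F_*V$ is free and $F_*t^{p-1}\notin t\cdot F_*V$. Hence $\kappa(t^{p-1}V)\not\subseteq tV$, while $\kappa(t^pV)\subseteq tV$. This proves the second claim. It also shows that $\kappa(tV)\not\subseteq tV$ for all $t$. So $\kappa$ is surjective and \eqref{EqCrit} holds.
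\end{proof}

\begin{Prop}
\label{RightExact}
If $T(M)$ is $F$-pure for every $F$-regular $\kappa$-module $M$ over $R$, then $T$ is right exact on $R_\red$-modules.
\end{Prop}

\begin{proof}
Let $V$ be a curve, $t$ a prime element and $\kappa$ as in Lemma \ref{CurveOperator}. Let $G$ be the kernel of $\kappa\colon F_*V\to V$. Then $F_*V\cong V\oplus G$. The free $V$-module $G$ is non-zero, because the fraction field of $V$ is not perfect.

The $\kappa$-module $(F_*V,F_*\kappa)$ over $R$ arises from $(V,\kappa)$ by restriction along the finite map $R\to V\xrightarrow{F}V$. Its operator kills the submodule $tG$. By Corollary \ref{Formal} the quotient $M=F_*V/tG$ is an $F$-regular $\kappa$-module over $R$. Its operator factors as
\[
F_*M\longrightarrow F_*V\xrightarrow{\ \pi\ }M,
\]
where $\pi$ is the projection. Hence the operator of $T(M)$ factors through $T(\pi)$. Since $T(M)$ is $F$-pure, $T(\pi)$ is surjective. As a map of $R$-modules, $\pi$ has $V\to V/tV$ as a direct summand. So $T(V)\to T(V/tV)$ is surjective, and Lemma \ref{Curves} applies.
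\end{proof}

\begin{Prop}
\label{LeftExact}
If $T(\ul M)\to T(M)$ is injective for every $\kappa$-module $M$ of finite length over $R$, then $T$ is left exact.
\end{Prop}

Note that $\ul M=\tau(M)$ for such $M$.

\begin{proof}
Let $E$ be the injective hull of $k$, and identify its socle with $\omega_k$. By injectivity the operator of $\omega_k$ extends to a map $F_*E\to E$. Each $E_s=(0:_E\fm^s)$, $s\geq1$, is stable under this map. The module $\ul{E_s}$ contains $\omega_k$ and is killed by $\fm$, so it equals $\omega_k$. Thus $T(k)\to T(E_s)$ is injective for all $s$.

Let $k\subseteq L$ be any inclusion of $R$-modules of finite length. The map $k\to E$ extends to a map $L\to E_s$ for some $s$. Hence $T(k)\to T(L)$ is injective, and $T^{-1}(L)\to T^{-1}(L/k)$ is surjective by the long exact sequence. Every surjection between modules of finite length is composed of surjections of this type. By Lemma \ref{Exactness}(b) the functor $T^{-1}$ is right exact, which means that $T$ is left exact.
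\end{proof}

\section{Test modules and twisted inverse images}
\label{SecMain}

In this section we prove the general criterion and translate it into conditions on $f$ and its fibers. The morphism $f\colon X\to Y$ is as in Section \ref{SecInverse}.

\begin{Theo}
\label{Main}
Let $i\in\mathbb{Z}$ and $T=\cH^if^!$. The following are equivalent.
\begin{enumerate}[(a)]
\item $T$ commutes with $\tau$.
\item $T$ commutes with $\tau$ on $\kappa$-modules.
\item $T$ is left exact, it is exact on $\cO_{Y_\red}$-modules, and $T(\omega_{k(y)^{1/p}})$ is $F$-regular for all $y\in Y$.
\end{enumerate}
The same holds with $M\mapsto\ul M$ in place of $\tau$ and ``$F$-pure'' in place of ``$F$-regular''.
\end{Theo}

\begin{proof}
The conditions in (c) may be checked on stalks, since a short exact sequence of finite modules over a local ring of $Y$ or $Y_\red$ extends to one of coherent sheaves.

Assume (c), and let $M$ have a test module. By Proposition \ref{Admissible}, $T(\tau(M))$ is an admissible submodule of $T(M)$. It is $F$-regular by Corollary \ref{Geometric} and Theorem \ref{Ascent}. So it is the test module, and (a) holds. Clearly (a) implies (b).

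Assume (b), and fix $x\in X$ with image $y$. By Lemma \ref{Extend} and Corollary \ref{Formal}(a), the functor $T_x$ induced on stalks commutes with $\tau$ on all $\kappa$-modules over $\cO_{Y,y}$. In particular it preserves their $F$-regularity. Propositions \ref{RightExact} and \ref{LeftExact} give the exactness conditions at $x$. Moreover $\omega_{k(y)^{1/p}}$ is $F$-regular over $\cO_{Y,y}$, so its image under $T_x$ is $F$-regular. This proves (c).

Consider now $M\mapsto\ul M$. Under the analogue of (c), the module $T(\ul M)$ is $F$-pure by Lemma \ref{Theta}, applied over $Y_\red$. It contains $\ul{T(M)}$ by Proposition \ref{Admissible}, so the two are equal. The proof of the converse is the same as for $\tau$, because Propositions \ref{RightExact} and \ref{LeftExact} apply to both statements.
\end{proof}

\begin{Bem}
Under these conditions $T$ also commutes with the test module filtration $\tau(M,\fa^t)$ along an ideal $\fa$, as one sees by applying (a) to the algebras $\cC^{\fa^t}$. The members of the filtration are $\cO_{Y_\red}$-modules, so $T$ commutes with its graded pieces as well. This extends \cite[Corollary 6.11]{BS19}.
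\end{Bem}

Recall that a Cohen--Macaulay scheme is $F$-injective if and only if its dualizing sheaf is $F$-pure for the trace of Frobenius. It is $F$-rational if and only if this $\kappa$-module is $F$-regular; this is the dual form of Smith's characterization \cite{Smi97}. For a Cohen--Macaulay morphism put $\omega_f=\bigoplus_i\cH^if^!\cO_Y$. At each point only one summand is non-zero.

\begin{Ko}
\label{CM}
Let $f$ be Cohen--Macaulay and $T=\omega_f\otimes f^*$.
\begin{enumerate}[(a)]
\item $T$ commutes with $\tau$ if and only if the fibers of $f$ are geometrically $F$-rational.
\item $T$ commutes with $M\mapsto\ul M$ if and only if the fibers of $f$ are geometrically $F$-injective.
\item Assume that the fibers are geometrically $F$-injective and that $\tau(M)$ exists. Then $T(\tau(M))$ is the test module of $T(M)$ if and only if $X_y$ is $F$-rational for all $y\in\Sigma(M)$.
\end{enumerate}
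\end{Ko}

\begin{proof}
Localize at $x\in X$. By Lemma \ref{Fibers}(b) there is exactly one $i$ with $\cH^if^!k\neq0$. For $j\neq i$ the functor $\cH^jf^!$ is right exact by Lemma \ref{Exactness}(b), and it then vanishes by Nakayama's lemma. So $\cH^if^!$ is exact and equals $T$. By Lemma \ref{Fibers}(b) again, $T(\omega_{k'})$ is the dualizing sheaf of $X_{k'}$. Now (a) and (b) follow from Theorem \ref{Main} and Corollary \ref{Geometric}. Part (c) follows from Proposition \ref{Admissible} and Theorem \ref{Ascent}.
\end{proof}

Regular schemes are $F$-rational. So (a) contains \cite[Corollary 6.10]{BS19} and, for $F$-finite schemes, \cite[Theorem B]{CS26a}.

The next two proofs use the following standard fact. Let $(R,\fm,k)\to B$ be a flat local map whose closed fiber $\bar B$ is Gorenstein, and let $E$ be the injective hull of $k$. The module $B\otimes_RE$ is $\fm$-power torsion, and $\RHom_B(\bar B,B\otimes_RE)=\bar B$. Thus it has the same Bass numbers as the $\bar B$-module $\bar B$, and
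\begin{equation}\label{EqInj}
\operatorname{inj.dim}_B(B\otimes_RE)=\dim\bar B.
\end{equation}
If $\dim\bar B=0$, then $B\otimes_RE$ is the injective hull of the residue field of $B$.

\begin{Theo}
\label{Lowest}
Let $T=\cH^{-n}f^!$. If $\tau(M)$ exists, then $T(\tau(M))$ is an admissible submodule of $T(M)$. In particular it contains $\tau(T(M))$ whenever the latter exists. Moreover, $T$ commutes with $\tau$ if and only if
\begin{enumerate}[(i)]
\item the canonical modules of the fibers of $f$ are geometrically $F$-regular, and
\item $X\times_YY_\red\to Y_\red$ is flat at every point $x$ with $d(x)=n$.
\end{enumerate}
\end{Theo}

\begin{proof}
The first assertion follows from Lemma \ref{Fibers}(a) and Proposition \ref{Admissible}. By Lemma \ref{Fibers}(b) and Corollary \ref{Geometric}, condition (i) is the condition on fibers in Theorem \ref{Main}(c). It remains to show that, given (i), condition (ii) is equivalent to the exactness of $T$ on $\cO_{Y_\red}$-modules. We localize a chart $R\to A\to S=A/I$ at a point $x$.

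Assume first that $d(x)=n$. By \eqref{EqDim} and the maximality of $n$, the ring $A/\fm A$ has dimension $c=N-n$ and $S/\fm S$ is artinian. Choose $g_1,\dots,g_c\in I$ mapping to a system of parameters of $A/\fm A$, and put $B=A/(g)$. By \cite[Theorem 22.5]{Mat89}, $B$ is flat over $R$ and the $g_j$ form a regular sequence on $A\otimes_RM$ for every finite $M\neq0$. Hence $T(M)\cong\Hom_B(S,B\otimes_RM)$, naturally in $M$. The closed fiber of $B$ is artinian and Gorenstein, so $E_B=B\otimes_RE$ is the injective hull of the residue field of $B$. For an $R$-module $L$ of finite length we obtain
\[
T(\Hom_R(L,E))\cong\Hom_B\bigl(S,\Hom_B(B\otimes_RL,E_B)\bigr)\cong\Hom_B(S\otimes_RL,E_B).
\]
By Matlis duality, $T$ is exact on $R_\red$-modules of finite length if and only if $S\otimes_R-$ is. Lemma \ref{Exactness}(b) and the local criterion of flatness remove the restriction to finite length. So at such a point $T$ is exact on $R_\red$-modules if and only if $S\otimes_RR_\red$ is flat over $R_\red$. In particular (ii) is necessary.

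Now assume (i) and (ii), and let $x$ be arbitrary. We adapt the usual argument for the deformation of $F$-rationality, cf.\ \cite{FW89}. Let $V$ be a curve over $R$, let $t$ be a prime element, and put $k'=V/tV$. Endow $V$ with the operator $\kappa t^{p-1}$ of Lemma \ref{CurveOperator}. Then $V\to\omega_{k'}$ is a surjection of $\kappa$-modules, so the image of $T(V)\to T(\omega_{k'})$ is a $\kappa$-submodule. By Lemma \ref{Fibers}(a), the associated points of the module $T(k')$ are points $x'$ of the closed fiber with $d(x')=n$. At these points the map is surjective by the previous paragraph. Its image is therefore admissible. By (i) the module $T(\omega_{k'})$ is $F$-regular, so the map is surjective. Lemma \ref{Curves} finishes the proof.
\end{proof}

For finite $f$ one has $n=0$, and the first assertion is \cite[Proposition 6.13]{BS19} without the assumption that $f$ is dominant.

\begin{Theo}
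\label{AllDegrees}
The functors $\cH^if^!$ commute with $\tau$ for all $i$ if and only if $f$ is flat, all $\cH^if^!\cO_Y$ are flat over $Y$, and all $\cH^i\omega^\bullet_{X_y}$ are geometrically $F$-regular.

In particular, $f^!$ is concentrated in a single degree locally on $X$ and commutes with $\tau$ if and only if $f$ is flat with geometrically $F$-rational fibers.
\end{Theo}

\begin{proof}
By the long exact sequence, all $\cH^if^!$ are left exact if and only if all of them are exact. We claim that this happens if and only if $f$ and all $\cH^if^!\cO_Y$ are flat. The first assertion then follows from Theorem \ref{Main}, Lemma \ref{Fibers}(b) and Corollary \ref{Geometric}. The second follows from the first and Corollary \ref{CM}, since a fiber is Cohen--Macaulay exactly when its dualizing complex is locally concentrated in one degree.

Assume the flatness conditions and localize a chart. A minimal free resolution of $S$ over $A$ reduces to one of $S/\fm S$ over the regular ring $\bar A=A/\fm A$. So we may take the complex $K$ to be bounded. Put $Z^j=\coker(K^{j-1}\to K^j)$. The exact sequences
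\[
0\to H^j(K)\to Z^j\to K^{j+1}\to Z^{j+1}\to0
\]
show by descending induction that all $Z^j$ are flat over $R$. By Lemma \ref{Exactness} all $\cH^if^!$ are right exact, hence exact.

Conversely, assume that they are all exact. Then $\cH^if^!=\cH^if^!\cO_Y\otimes f^*$, so $\cH^if^!\cO_Y$ is flat over $Y$. Suppose that $f$ is not flat. Localize at a non-flat point all of whose proper generizations in its fiber are flat points. Then the modules $\Tor^R_b(S,k)$ with $b\geq1$ have finite length over $\bar A$, and $\Tor_1^R(S,k)\neq0$. Put $r=\dim\bar A$. In \eqref{EqSS}, with $k'=k$ and $L=\bar A$, the term $E_2^{a,b}$ vanishes if $a>r$, and also if $a<r$ and $b\geq1$. Hence
\[
\Ext_A^{r+1}(S,A\otimes_Rk)\cong\Ext^r_{\bar A}(\Tor_1^R(S,k),\bar A)\neq0.
\]
On the other hand $\Ext_A^{r+1}(S,A\otimes_RE)=0$ by \eqref{EqInj}. Since $k\subseteq E$ and our functors commute with filtered colimits, this contradicts left exactness.
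\end{proof}

When commutation fails along a Cohen--Macaulay morphism, the failure is bounded uniformly. The computation below is a relative form of the construction of test elements by Hochster and Huneke, cf.\ \cite{HH94,PSZ18}.

\begin{Prop}
\label{Uniform}
Let $f\colon\Spec S\to\Spec R$ be Cohen--Macaulay and $T=\omega_f\otimes f^*$. Let $c\in S$ be such that $D(c)\to\Spec R$ has geometrically $F$-rational fibers. Then there is $s\geq1$ such that, for every Cartier algebra $\cC$ and every $\cC$-module $M$ with a test module, each admissible submodule of $T(M)$ contains $c^sT(\tau(M))$.

If in addition $D(c)$ contains the generic points of the fibers over $\Ass M$, then
\[
\tau(T(M))=\cC\,c^s\,T(\tau(M)).
\]
\end{Prop}

\begin{proof}
The functor $Q=\coker\theta$ is right exact, and the finite $S$-module $Q(R)$ vanishes on $D(c)$ by Lemma \ref{Theta}. After replacing $c$ by a power we may thus assume that $c\,Q(L)=0$ for all $R$-modules $L$. We show that $s=3$ works. We have
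\[
\theta\bigl(F_*(c^2T(L))\bigr)\supseteq\theta\bigl(F_*(c^pT(L))\bigr)=c\cdot\operatorname{im}\theta_L\supseteq c^2T(F_*L).
\]
By iteration the same inclusion holds for $\theta^e$. With $L=\tau(M)$ we get $\varphi^T(c^2T(L))\supseteq c^2T(\varphi L)$ for every homogeneous $\varphi\in\cC$.

Let $N\subseteq T(M)$ be admissible. By Corollary \ref{CM}(a) it contains $T(L)$ after inverting $c$. So $c^hT(L)\subseteq N$ for some $h$. If $\varphi$ has degree $e$ and $p^e\geq h$, then
\[
N\supseteq\varphi^T\bigl(c^{p^e+2}T(L)\bigr)\supseteq c^3T(\varphi L).
\]
Since $L$ is $F$-pure, these $\varphi L$ span $L$. Thus $c^3T(L)\subseteq N$.

For the formula it remains to see that $\cC\,c^3T(L)$ is admissible. On $D(c)$ it equals $T(L)$, which is admissible by Proposition \ref{Admissible}. By \eqref{EqAdm}, every point of $\Ass T(M)$ lies over some $y\in\Ass M$ and is an associated point of the dualizing sheaf of $X_y$. It is therefore a generic point of $X_y$ and lies in $D(c)$.
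\end{proof}

We close with examples on the scope of the criteria.

\begin{Bsp}
\begin{enumerate}[(a)]
\item Let $k$ be imperfect and $f\colon\Spec k^{1/p}\to\Spec k$. The fiber is regular but not geometrically reduced, so $f^!$ does not commute with $\tau$. See \cite{QSS23} for the related failure of ascent of $F$-rationality along flat maps with regular fibers.
\item The normalization of a nodal curve over an algebraically closed field satisfies condition (i) of Theorem \ref{Lowest}, but not condition (ii).
\item The fibers need not be Cohen--Macaulay. Let $C$ be an ordinary elliptic curve over $k$, and let $P$ be the spectrum of the section ring of an ample line bundle on $C\times\mathbb{P}^1$. It is Frobenius split and regular away from the vertex. Its dualizing complex has two non-zero cohomology sheaves, and both are $F$-pure. The sheaf $\cH^{-2}$ is dual to $H^1(C\times\mathbb{P}^1,\cO)=k$. It has finite length, so it is $F$-regular. The canonical module $\omega$ lives in positive degrees, because $H^2(C\times\mathbb{P}^1,\cO)=0$. An element of degree $a>0$ is the image under $\kappa^e$ of an element of degree $ap^e$, and the latter lies in $\fm\omega$ for large $e$. By Lemma \ref{Criterion}, $\omega$ is $F$-regular. The argument applies over every finite extension of $k$. So for every $k$-scheme $Y$ the projection $P\times_kY\to Y$ satisfies the conditions of Theorem \ref{AllDegrees}.
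\end{enumerate}
\end{Bsp}

\begin{Bsp}
\label{Crystals}
Whether $\tau\circ f^!\subseteq f^!\circ\tau$ is a nil-isomorphism is not determined by the fibers of a flat morphism. Let $Y=\Spec\mathbb{F}_p[t]$ and $U=D(t)$. Using closed subschemes of $\mathbb{A}^1_Y$, put
\[
X_1=V(x^2)\sqcup U\sqcup U,\qquad X_2=V(x(x-t))\sqcup V(x^2)|_U.
\]
Both are flat and quasi-finite over $Y$, and their fibers over each point are isomorphic. On $V(x^2)$, the submodule of $f^!M$ killed by $x$ is $M$, and it contains $\cC_+f^!M$. So for $X_1$ the inclusion is a nil-isomorphism for every $M$ with a test module. For $X_2$, the inverse image of the $F$-regular module $\omega_Y$ restricts to the dualizing sheaf of a node, which is $F$-pure but not $F$-regular. Here the inclusion is not a nil-isomorphism.
\end{Bsp}

\begin{thebibliography}{BBST26}

\bibitem[AE03]{AE03}
I.~M. Aberbach and F.~Enescu, \emph{Test ideals and base change problems in tight closure theory}, Trans. Amer. Math. Soc. \textbf{355} (2003), 619--636.

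\bibitem[And93]{And93}
M.~Andr\'e, \emph{Homomorphismes r\'eguliers en caract\'eristique $p$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{316} (1993), 643--646.

\bibitem[BB11]{BB11}
M.~Blickle and G.~B\"ockle, \emph{Cartier modules: finiteness results}, J. reine angew. Math. \textbf{661} (2011), 85--123.

\bibitem[BBST26]{BBST26}
B.~Bhatt, M.~Blickle, K.~Schwede, and K.~Tucker, \emph{$F$-finite schemes have a dualizing complex}, arXiv:2604.20005 (2026).

\bibitem[Bli13]{Bli13}
M.~Blickle, \emph{Test ideals via algebras of $p^{-e}$-linear maps}, J. Algebraic Geom. \textbf{22} (2013), 49--83.

\bibitem[BS19]{BS19}
M.~Blickle and A.~St\"abler, \emph{Functorial test modules}, J. Pure Appl. Algebra \textbf{223} (2019), 1766--1800; arXiv:1605.09517.

\bibitem[CS25]{CS25}
J.~Carvajal-Rojas and A.~St\"abler, \emph{On pristine morphisms}, arXiv:2512.06063 (2025).

\bibitem[CS26a]{CS26a}
J.~Carvajal-Rojas and A.~St\"abler, \emph{Pulling back Cartier structures along regular maps}, arXiv:2604.18568 (2026).

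\bibitem[CS26b]{CS26b}
J.~Carvajal-Rojas and A.~St\"abler, \emph{Adjoint test modules along Cohen--Macaulay morphisms}, arXiv:2605.07956 (2026).

\bibitem[EGA]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[Ene00]{Ene00}
F.~Enescu, \emph{On the behavior of $F$-rational rings under flat base change}, J. Algebra \textbf{233} (2000), 543--566.

\bibitem[Fer69]{Fer69}
D.~Ferrand, \emph{Descente de la platitude par un homomorphisme fini}, C. R. Acad. Sci. Paris S\'er. A \textbf{269} (1969), 946--949.

\bibitem[Fin25]{Fin25}
D.~Fink, \emph{Relative inverse limit perfection of derived commutative rings}, preprint (2025).

\bibitem[FW89]{FW89}
R.~Fedder and K.-i. Watanabe, \emph{A characterization of $F$-regularity in terms of $F$-purity}, Commutative algebra (Berkeley, 1987), Springer, 1989, pp.~227--245.

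\bibitem[Gab04]{Gab04}
O.~Gabber, \emph{Notes on some $t$-structures}, Geometric aspects of Dwork theory, Walter de Gruyter, 2004, pp.~711--734.

\bibitem[Har77]{Har77}
R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[Has01]{Has01}
M.~Hashimoto, \emph{Cohen--Macaulay $F$-injective homomorphisms}, Geometric and combinatorial aspects of commutative algebra (Messina, 1999), Dekker, 2001, pp.~231--244.

\bibitem[HH94]{HH94}
M.~Hochster and C.~Huneke, \emph{$F$-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. \textbf{346} (1994), 1--62.

\bibitem[Kun76]{Kun76}
E.~Kunz, \emph{On Noetherian rings of characteristic $p$}, Amer. J. Math. \textbf{98} (1976), 999--1013.

\bibitem[Mat89]{Mat89}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1989.

\bibitem[PSZ18]{PSZ18}
Zs.~Patakfalvi, K.~Schwede, and W.~Zhang, \emph{$F$-singularities in families}, Algebr. Geom. \textbf{5} (2018), 264--327.

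\bibitem[QSS23]{QSS23}
E.~Quinlan-Gallego, A.~Simpson, and A.~K. Singh, \emph{Flat morphisms with regular fibers do not preserve $F$-rationality}, arXiv:2307.03785 (2023).

\bibitem[Rad92]{Rad92}
N.~Radu, \emph{Une classe d'anneaux noeth\'eriens}, Rev. Roumaine Math. Pures Appl. \textbf{37} (1992), 79--82.

\bibitem[RG71]{RG71}
M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[Smi97]{Smi97}
K.~E. Smith, \emph{$F$-rational rings have rational singularities}, Amer. J. Math. \textbf{119} (1997), 159--180.

\bibitem[St\"a17]{Sta17}
A.~St\"abler, \emph{Test module filtrations for unit $F$-modules}, J. Algebra \textbf{477} (2017), 435--471.

\bibitem[V\'el95]{Vel95}
J.~D. V\'elez, \emph{Openness of the $F$-rational locus and smooth base change}, J. Algebra \textbf{172} (1995), 425--453.

\end{thebibliography}

\end{document}
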